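\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amscd,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pdim}{p.dim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{expl}[thm]{Example}

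\title[Enveloping $1$-tilting classes]{An elementary approach to enveloping $1$-tilting classes over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazzoni and Le Gros proved that a $1$-tilting class over a commutative ring $R$ is enveloping exactly when its Gabriel topology $\G$ is perfect and $R/J$ is a perfect ring for all $J\in\G$. The last condition may be replaced by the pro-perfectness of $\End(R_\G/R)$, and in this situation $\pdim R_\G\leq1$. We give a short proof of the whole theorem, without contramodules, completions or general existence theorems for approximations. The proof also constructs the envelope of every module explicitly, and shows that it is enough to test for envelopes on countably generated semisimple modules.
\end{abstract}

\maketitle

\section{Introduction}

Injective envelopes exist over every ring, while by a theorem of Bass~\cite{Bass} only the perfect rings provide all modules with projective covers. For many other classes of modules the existence of minimal approximations is likewise a condition on the ring, and one would like to identify that condition. The $1$-tilting classes are a natural case to consider, since they always provide preenvelopes but need not provide envelopes.

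Over a commutative ring $R$, Hrbek~\cite{H} identified the $1$-tilting classes with the classes $\D_\G$ of $\G$-divisible modules, where $\G$ is a faithful finitely generated Gabriel topology. Write $U=R_\G$ for the ring of quotients and $K=U/R$. Extending work of Bazzoni on domains~\cite{B}, Bazzoni and Le Gros~\cite[Theorems 8.5 and 8.7]{BLG} showed that $\D_\G$ is enveloping if and only if $\G$ is perfect and all the rings $R/J$ with $J\in\G$ are perfect, if and only if $\G$ is perfect and the topological ring $\End(K)$ is pro-perfect. In that case $\pdim U\leq 1$, the module $U\oplus K$ is $1$-tilting with tilting class $\D_\G$, and $\Add(K)$ is closed under direct limits.

Their proof, the only one we know of, has several stages. For the necessity they first show that $\G$ is perfect. They then use contramodules to identify $\End(K)$ with the completion of $R$, deduce that $K$ is indecomposable when $R$ is local, settle the local case, and globalise. For the sufficiency they combine three substantial results: Positselski's theorem that $\pdim U\leq1$~\cite{Pos2}, a theorem of Bazzoni and Positselski relating pro-perfectness to direct limits in $\Add(K)$~\cite{BP}, and the existence theorem for envelopes of Enochs and Xu~\cite[Theorem 2.2.6]{Xu}. The first two rest on the theory of contramodules.

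In this paper we prove the same theorem (Theorem~\ref{T:main}) without any of these steps. From the literature we need only the dictionary of~\cite{H}, textbook facts on rings of quotients and tilting modules, and the structure of commutative perfect rings.

For the necessity, we map the envelope of each simple torsion module $R/\m$ into $E/\m$, where $E$ is the injective envelope of $R$. For each $J\in\G$ this produces one equation $1=\sum a_ix_i$, from which both $JU=U$ and the perfectness of $R/J$ can be read off. Only semisimple modules intervene, so we obtain a further equivalent condition, analogous to Sandomierski's criterion for perfect rings~\cite{San}.

For the sufficiency, we write the envelope down. It is obtained from a module $M$ by attaching one copy of the $\m$-primary component of $K$ for each vector in a basis of $M/\m M$, for every maximal ideal $\m\in\G$. Divisibility and minimality both follow from the bijectivity of a connecting homomorphism. The bound $\pdim U\leq1$ comes from a direct construction of maps from $U$ to divisible modules.

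Several ingredients have earlier sources. The T-nilpotency of envelopes is due to Xu, and it is applied to the modules $R/\m$ already in~\cite[Lemma 7.8]{BLG}. The use of an equation $1=\sum a_ix_i$ to bound $J$ from below is~\cite[Lemma 4.5]{BLG}, and our pushout is a minimal version of the one in~\cite[Lemma 8.3]{BLG}. The primary decomposition of $K$, and the link between $\pdim U\leq1$ and the generation of divisible modules by $U$, go back to Matlis's work on domains; see~\cite{Mat,FS}, and~\cite[Section 5]{H} for Gabriel topologies. The lifting in Proposition~\ref{P:pd} adapts the classical argument for a countably generated field of fractions; for general topologies with a countable basis see~\cite{Pos1}.

We proceed as follows. Section~\ref{S:prelim} fixes the terminology, and Section~\ref{S:env} contains the one general fact about envelopes that we use. The necessity is proved in Section~\ref{S:nec} and the sufficiency in Section~\ref{S:suff}. In Section~\ref{S:main} we treat $\End(K)$ and assemble the theorem. Section~\ref{S:noninj} covers non-injective flat ring epimorphisms.

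\section{Preliminaries}\label{S:prelim}

All rings are commutative with unit, except possibly endomorphism rings. Tensor products, $\Hom$, $\Ext$ and $\Tor$ are taken over $R$. For a module $X$, the classes $\Gen(X)$ and $\Add(X)$ consist of the quotients, respectively the direct summands, of direct sums of copies of $X$. We put $X^{\perp_1}=\{M\mid\Ext^1(X,M)=0\}$. A module $T$ is \emph{$1$-tilting} precisely when $\Gen(T)=T^{\perp_1}$ \cite[Proposition 1.3]{CT}, and this class is then its \emph{$1$-tilting class}. Two $1$-tilting modules with the same class are \emph{equivalent}.

Let $\C$ be a class of modules. A map $\mu\colon M\to C$ with $C\in\C$ is a \emph{$\C$-preenvelope} if every map from $M$ to a module in $\C$ factors through it. It is a \emph{$\C$-envelope} if moreover every $f\in\End(C)$ with $f\mu=\mu$ is bijective. The class $\C$ is \emph{enveloping} if all modules have $\C$-envelopes.

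We say that an ideal $I$ \emph{acts T-nilpotently} on an element $x$ of a module if, for every sequence $a_1,a_2,\dots$ in $I$, we have $a_n\cdots a_1x=0$ for some $n$. Such elements form a submodule. The ideal $I$ is \emph{T-nilpotent} if it acts T-nilpotently on $1$.

\begin{prop}[{\cite{Bass}, \cite[\S28]{AF}}]\label{P:Bass}
The following conditions on a commutative ring $S$ are equivalent.
\begin{enumerate}
\item[(i)] $S$ is perfect.
\item[(ii)] $S/I$ is a finite product of fields for some T-nilpotent ideal $I$.
\item[(iii)] $S$ is a finite product of local rings with T-nilpotent maximal ideals.
\end{enumerate}
If they hold, every non-zero $S$-module has a simple submodule and a simple quotient.
\end{prop}

\subsection{Gabriel topologies}
Our reference is~\cite[Chapters VI, IX and XI]{Ste}. A \emph{Gabriel topology} on $R$ is a filter $\G$ of ideals which contains an ideal $I$ whenever there is $J\in\G$ with $(I:a)\in\G$ for all $a\in J$. It is closed under products of ideals. A module is \emph{torsion} if each of its elements has annihilator in $\G$, and \emph{torsion-free} if no non-zero element does. The topology is \emph{faithful} if $R$ is torsion-free, and \emph{finitely generated} if each of its members contains a finitely generated member.

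A module $D$ is \emph{divisible} if $JD=D$ for all $J\in\G$. The class $\D_\G$ of divisible modules is closed under quotients, direct sums and extensions. If $D$ is divisible and $N$ is torsion, then $D\otimes N=0$.

\begin{thm}[{\cite[Theorem 3.16]{H}}]\label{T:Hrbek}
The assignment $\G\mapsto\D_\G$ is a bijection from the faithful finitely generated Gabriel topologies on $R$ to the $1$-tilting classes of $R$-modules.
\end{thm}

Until the end of Section~\ref{S:main}, $\G$ is faithful and finitely generated. Being a $1$-tilting class, $\D_\G$ contains the injective modules, and hence their quotients. Let $E$ be the injective envelope of $R$. The ring of quotients $U=R_\G$ is a commutative ring containing $R$, and as an $R$-module it is given by
\[
U=\{x\in E\mid Jx\subseteq R\text{ for some }J\in\G\}
\]
\cite[Sections IX.1 and IX.2]{Ste}. Thus $U$ is torsion-free and $K=U/R$ is torsion.

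The topology $\G$ is \emph{perfect} if $R\to U$ is a flat ring epimorphism and $\G=\{J\mid JU=U\}$. By~\cite[Proposition XI.3.4]{Ste}, \emph{$\G$ is perfect if and only if $U$ is divisible}. Every flat injective ring epimorphism with source $R$ arises in this way from a faithful finitely generated perfect topology \cite[Theorem XI.2.1 and Proposition XI.3.4]{Ste}.

\begin{nota}\label{N:Km}
Let $\M$ be the set of maximal ideals of $R$ which belong to $\G$. For $\m\in\M$, let $K(\m)$ be the submodule of those elements of $E/R$ on which $\m$ acts T-nilpotently, and let $U(\m)$ be its preimage in $E$.
\end{nota}

Choose a finitely generated $I\in\G$ with $I\subseteq\m$. Each generator of $I$ acts nilpotently on each element of $K(\m)$, so
\begin{equation}\label{E:powers}
\text{every $x\in U(\m)$ satisfies $I^kx\subseteq R$ for some $k$.}
\end{equation}
In particular $R\subseteq U(\m)\subseteq U$ and $K(\m)\subseteq K$. If $\n\neq\m$ is another maximal ideal, an element of $\m\setminus\n$ acts nilpotently on each element of $K(\m)$, so the localisation $K(\m)_\n$ is zero.

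\section{Envelopes and T-nilpotency}\label{S:env}

The next lemma is a special case of~\cite[Theorems 1.4.4 and 1.4.6]{Xu}. We include the proof.

\begin{lem}\label{L:Xu}
Let $\C$ be closed under countable direct sums and let $\mu\colon N\to D$ be a $\C$-envelope. If $N^{(\bbN)}$ has a $\C$-envelope, then $\Ann(N)$ acts T-nilpotently on every element of $D$.
\end{lem}

\begin{proof}
The map $\mu'=\mu^{(\bbN)}\colon N^{(\bbN)}\to D^{(\bbN)}$ is a preenvelope. We first show that it is an envelope. The left ideal $L=\{h\mid h\mu=0\}$ of $\End(D)$ lies in the Jacobson radical, since $1-h$ is invertible for all $h\in L$. If $f\in\End(D^{(\bbN)})$ satisfies $f\mu'=\mu'$, then each upper left $n\times n$ corner of $f$ is the identity matrix modulo $L$, and so is invertible. Hence $f$ is injective. Now let $\nu\colon N^{(\bbN)}\to C$ be an envelope, and choose $p,q$ with $p\mu'=\nu$ and $q\nu=\mu'$. Then $pq$ is bijective and $qp$ is injective. So $p$ is an isomorphism and $\mu'$ is an envelope.

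Given $a_1,a_2,\ldots\in\Ann(N)$, define $s(d_1,d_2,\dots)=(0,a_1d_1,a_2d_2,\dots)$ on $D^{(\bbN)}$. As $s\mu'=0$, the map $1-s$ is bijective. The preimage of $(d,0,0,\dots)$ must be $(d,a_1d,a_2a_1d,\dots)$, so this sequence is eventually zero.
\end{proof}

\section{When the simple modules and their sums have envelopes}\label{S:nec}

Both necessary conditions come out of a single argument.

\begin{prop}\label{P:nec}
Suppose that $R/\m$ and $(R/\m)^{(\bbN)}$ have $\D_\G$-envelopes for every $\m\in\M$. Then $\G$ is perfect and $R/J$ is a perfect ring for every $J\in\G$.
\end{prop}

\begin{proof}
Fix a proper ideal $J\in\G$. Let $\m\supseteq J$ be maximal, so that $\m\in\M$, and let $\mu\colon R/\m\to D$ be an envelope. Since $E/\m$ is divisible, the inclusion $R/\m\to E/\m$ equals $f\mu$ for some $f\colon D\to E/\m$. By Lemma~\ref{L:Xu}, $\m$ acts T-nilpotently on every element of $D$, so $f(D)\subseteq U(\m)/\m$. Applying $f$ to $\mu(1+\m)\in D=JD$ gives
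\[
1\in JU(\m)+\m.
\]
Thus the ideal $R\cap JU(\m)$ contains $J$ and is not contained in $\m$. The sum of these ideals, taken over all maximal $\m\supseteq J$, therefore lies in no maximal ideal. Hence
\begin{equation}\label{E:one}
1=\sum_{i=1}^n a_ix_i\qquad\text{with }a_i\in J,\quad x_i\in U(\m_i),\quad \m_i\supseteq J.
\end{equation}
In particular $JU=U$. As $J$ was arbitrary, $\G$ is perfect.

Put $\mathfrak a=\m_1\cap\dots\cap\m_n$ and take a sequence $b_1,b_2,\dots$ in $\mathfrak a$. By the definition of $U(\m_i)$, some product $b=b_t\cdots b_1$ satisfies $bx_i\in R$ for all $i$. Then $b=\sum a_i(bx_i)\in J$ by~\eqref{E:one}. So $\mathfrak a/J$ is T-nilpotent. Since $R/\mathfrak a$ is a finite product of fields, $R/J$ is perfect.
\end{proof}

\section{The construction of $\G$-divisible envelopes}\label{S:suff}

\emph{Throughout this section, $\G$ is perfect and $R/J$ is a perfect ring for every $J\in\G$.} We begin with three consequences of Proposition~\ref{P:Bass}.

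\begin{lem}\label{L:facts}
\leavevmode
\begin{enumerate}
\item[(i)] $K=\bigoplus_{\m\in\M}K(\m)$.
\item[(ii)] $K$ is the union of a continuous well-ordered chain of submodules, starting at $0$, with successive quotients of the form $R/\m$, $\m\in\M$.
\item[(iii)] If $\m D=D$ for all $\m\in\M$, then $D$ is divisible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A cyclic submodule of $K$ is isomorphic to some $R/J$ with $J\in\G$, and each local factor of $R/J$ is carried into some $K(\m)$. So the $K(\m)$ generate $K$. An element of $K(\m)\cap\sum_{\n\neq\m}K(\n)$ vanishes in the localisation at every maximal ideal, so the sum is direct.

(ii) A non-zero quotient of $K$ contains a non-zero $R/J$-module for some $J\in\G$, hence a simple torsion module. Use transfinite induction.

(iii) If $D/JD\neq0$ with $J\in\G$, it has a quotient $R/\m$ with $\m\supseteq J$.
\end{proof}

\subsection{The projective dimension of $U$}

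\begin{prop}\label{P:pd}
We have $\D_\G=\Gen(U)=K^{\perp_1}\subseteq U^{\perp_1}$. Consequently $\pdim U\leq1$, and $U\oplus K$ is a $1$-tilting module with class $\D_\G$.
\end{prop}

\begin{proof}
Let $D$ be divisible and $d\in D$. We claim that some homomorphism $\varphi\colon U\to D$ sends $1$ to $d$.

Fix $\m\in\M$ and take $I$ as in~\eqref{E:powers}. The maps $I^{k+1}\otimes D\to I^k\otimes D$ are surjective, because $(I^k/I^{k+1})\otimes D=0$. So we can choose $t_k\in I^k\otimes D$ for $k\geq0$, with $t_0=1\otimes d$ and $t_{k+1}\mapsto t_k$. For $x\in U(\m)$ and large $k$, multiplication by $x$ is a map $\dot x\colon I^k\to R$. Set
\[
\varphi_\m(x)=(\dot x\otimes1)(t_k)\in R\otimes D=D.
\]
This does not depend on $k$, is $R$-linear in $x$, and equals $xd$ for $x\in R$. By Lemma~\ref{L:facts}(i), each $x\in U$ is a finite sum $r+\sum x_\m$ with $r\in R$ and $x_\m\in U(\m)$, and such a sum can vanish only if all $x_\m$ lie in $R$. Hence $\varphi(x)=rd+\sum\varphi_\m(x_\m)$ is well defined, which proves the claim.

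Next let $0\to D\to Y\overset{\pi}{\to}U\to0$ be exact with $D$ divisible. Then $Y$ is divisible, so the claim gives $\varphi\colon U\to Y$ with $\pi\varphi(1)=1$. The map $1-\pi\varphi$ factors through $K$, and $\Hom(K,U)=0$, so $\varphi$ splits the sequence. Thus $\D_\G\subseteq U^{\perp_1}$. From the claim and the exact sequence
\[
\Hom(U,M)\longrightarrow M\longrightarrow\Ext^1(K,M)\longrightarrow\Ext^1(U,M)
\]
we now get $\D_\G\subseteq K^{\perp_1}\subseteq\Gen(U)$, and $\Gen(U)\subseteq\D_\G$ as $U$ is divisible. It follows that $(U\oplus K)^{\perp_1}=\D_\G=\Gen(U\oplus K)$. Finally, if $M$ is any module and $Q\supseteq M$ is injective, then $Q/M$ is divisible, so $\Ext^2(U,M)\cong\Ext^1(U,Q/M)=0$.
\end{proof}

\subsection{The envelope of a module}
If $N$ is torsion, then $U\otimes N=0=\Tor_1(U,N)$. So the connecting map of $0\to R\to U\to K\to0$ is a natural isomorphism
\begin{equation}\label{E:tor}
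\Tor_1(K,N)\cong N.
\end{equation}
Let $\K$ be the class of torsion divisible modules of flat dimension at most one. Since $U$ is flat and divisible, $\Add(K)\subseteq\K$.

\begin{lem}\label{L:iso}
Let $g\colon A\to B$ be a homomorphism with $A,B\in\K$. If $\Tor_1(g,R/\m)$ is bijective for all $\m\in\M$, then $g$ is bijective.
\end{lem}

\begin{proof}
For torsion $N$ we have $\Tor_2(A,N)=0=A\otimes N$, so $\Tor_1(A,-)$ is exact on torsion modules. It also commutes with direct limits, and the same holds for $\Tor_1(B,-)$. By the five lemma and induction along the chain of Lemma~\ref{L:facts}(ii), $\Tor_1(g,K)$ is bijective. By~\eqref{E:tor} and the symmetry of $\Tor$, this map is isomorphic to $g$.
\end{proof}

Let $M$ be any module. For each $\m\in\M$ choose a subset $X_\m\subseteq M$ which maps bijectively onto a basis of the $R/\m$-vector space $M/\m M$. Let $p$ send each free generator to the corresponding element of $M$, and form the pushout
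\begin{equation}\label{E:push}
\begin{CD}
0@>>>\bigoplus_{\m}R^{(X_\m)}@>>>\bigoplus_{\m}U(\m)^{(X_\m)}@>>>A@>>>0\\
@.@VpVV@VVV@|@.\\
0@>>>M@>\mu>>D@>>>A@>>>0
\end{CD}
\end{equation}
in which $A=\bigoplus_{\m\in\M}K(\m)^{(X_\m)}$. Note that $A\in\Add(K)$ by Lemma~\ref{L:facts}(i).

\begin{thm}\label{T:env}
For each $\m\in\M$, the connecting map
\[
\delta_\m\colon\Tor_1(A,R/\m)\longrightarrow M/\m M
\]
of the lower row of~\eqref{E:push} is bijective. The map $\mu$ is a $\D_\G$-envelope of $M$.
\end{thm}

\begin{proof}
For $\n\in\M\setminus\{\m\}$ we have $\Tor_1(K(\n),R/\m)=0$, since $K(\n)_\m=0$. So the inclusion $K(\m)\subseteq K$ induces an isomorphism on $\Tor_1(-,R/\m)$. By~\eqref{E:tor}, the connecting map $\Tor_1(K(\m),R/\m)\to R/\m$ of $0\to R\to U(\m)\to K(\m)\to0$ is therefore bijective. Hence the connecting map of the upper row of~\eqref{E:push} identifies $\Tor_1(A,R/\m)$ with the summand $(R/\m)^{(X_\m)}$. By the choice of $X_\m$, the map induced by $p$ takes this summand isomorphically onto $M/\m M$. The composite is $\delta_\m$, which is thus bijective.

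Now the exact sequence
\[
\Tor_1(A,R/\m)\overset{\delta_\m}{\longrightarrow}M/\m M\longrightarrow D/\m D\longrightarrow A/\m A=0
\]
shows that $D=\m D$. So $D$ is divisible by Lemma~\ref{L:facts}(iii). By Proposition~\ref{P:pd}, $\Ext^1(A,-)$ vanishes on $\D_\G$, so $\mu$ is a preenvelope.

Suppose that $f\mu=\mu$, and let $g$ be the endomorphism of $A$ induced by $f$. Naturality gives $\delta_\m\circ\Tor_1(g,R/\m)=\delta_\m$, so $\Tor_1(g,R/\m)$ is the identity for all $\m\in\M$. By Lemma~\ref{L:iso}, $g$ is bijective, and hence so is $f$.
\end{proof}

\begin{cor}\label{C:Add}
$\Add(K)=\K$. In particular $\Add(K)$ is closed under direct limits.
\end{cor}

\begin{proof}
Let $B\in\K$. By Proposition~\ref{P:pd} there is an exact sequence $0\to M\to W\to B\to0$ with $W$ a direct sum of copies of $U$. Its connecting maps $\Tor_1(B,R/\m)\to M/\m M$ are bijective for $\m\in\M$, because $W$ is flat and divisible. Form~\eqref{E:push} for this $M$ and extend $M\to W$ to $D$. The induced map $g\colon A\to B$ commutes with the connecting maps, so it is an isomorphism by Theorem~\ref{T:env} and Lemma~\ref{L:iso}. Hence $B\in\Add(K)$. Finally, each of the three conditions defining $\K$ is preserved by direct limits.
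\end{proof}

\section{The endomorphism ring of $K$ and the characterisation}\label{S:main}

Give $\fR=\End(K)$ the finite topology, in which the annihilators $\Ann_\fR(F)$ of the finite subsets $F\subseteq K$ form a basis of neighbourhoods of zero. It is separated and complete, being closed in the product $K^K$ of discrete spaces. A separated complete topological ring is \emph{pro-perfect} if its open two-sided ideals form a basis of neighbourhoods of zero and its quotients by these ideals, the \emph{discrete quotient rings}, are perfect.

\begin{lem}\label{L:End}
If $\G$ is perfect, then $\fR$ is commutative, and its discrete quotient rings are, up to isomorphism, exactly the rings $R/J$ with $J\in\G$.
\end{lem}

\begin{proof}
Write $\bar x$ for the class in $K$ of $x\in U$. Given $J\in\G$, fix an expression $1=\sum a_iu_i$ with $a_i\in J$ and $u_i\in U$. Let $g\in\fR$ and write $g(\bar u_i)=\bar v_i$. The element $r=\sum a_iv_i$ lies in $R$, since $\bar r=g(\bar1)=0$. If $Jx\subseteq R$, then $x=\sum(a_ix)u_i$ has coefficients $a_ix\in R$, and so
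\[
g(\bar x)=\sum(a_ix)\bar v_i=r\bar x.
\]
Taking $J=\Ann_R(F)$, we see that $g$ agrees on any finite set $F$ with multiplication by an element of $R$. Hence $\fR$ is commutative and $R/\Ann_R(F)\cong\fR/\Ann_\fR(F)$.

The discrete quotient rings of $\fR$ are therefore the rings $R/J$ such that $J\supseteq\Ann_R(F)$ for some finite $F$. These ideals $J$ lie in $\G$. Conversely, each $J\in\G$ occurs with $F=\{\bar u_i\}$, since $bu_i\in R$ for all $i$ and $b\in R$ imply $b=\sum a_i(bu_i)\in J$.
\end{proof}

We can now collect the results. Apart from condition (ii), the statement is that of~\cite[Theorems 8.5 and 8.7]{BLG}.

\begin{thm}\label{T:main}
Let $T$ be a $1$-tilting module over a commutative ring $R$, with $1$-tilting class $\T=\D_\G$, and put $K=R_\G/R$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\T$ is enveloping.
\item[(ii)] Every countably generated semisimple module has a $\T$-envelope.
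\item[(iii)] $\G$ is perfect and $R/J$ is a perfect ring for every $J\in\G$.
\item[(iv)] $\G$ is perfect and the topological ring $\End(K)$ is pro-perfect.
\end{enumerate}
When they hold, $R\to R_\G$ is a flat injective ring epimorphism, $\pdim R_\G\leq1$, the module $R_\G\oplus K$ is a $1$-tilting module equivalent to $T$, and $\Add(K)$ is closed under direct limits.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is Proposition~\ref{P:nec}, and (iii)$\Rightarrow$(i) is Theorem~\ref{T:env}. Lemma~\ref{L:End} gives (iii)$\Leftrightarrow$(iv). The last assertions follow from the perfectness of $\G$, Proposition~\ref{P:pd} and Corollary~\ref{C:Add}.
\end{proof}

\begin{expl}
Let $R=\bbZ$ and let $\G$ consist of the non-zero ideals. Then $K(p\bbZ)$ is the Pr\"ufer group $\bbZ(p^\infty)$, and~\eqref{E:push} constructs the injective envelope of an abelian group $M$. Its cokernel has $\dim_{\bbZ/p\bbZ}M/pM$ summands $\bbZ(p^\infty)$ for each prime $p$.
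\end{expl}

\section{Non-injective flat ring epimorphisms}\label{S:noninj}

The version of the theorem for arbitrary flat epimorphisms, \cite[Theorem 9.3]{BLG}, follows by the same reduction as in that paper, which we recall.

\begin{cor}
Let $u\colon R\to U$ be a flat epimorphism of commutative rings with kernel $I$ and cokernel $K$, and let $\G=\{J\mid JU=U\}$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\D_\G$ is enveloping.
\item[(ii)] $R/J$ is a perfect ring for every $J\in\G$ containing $I$.
\item[(iii)] $\End(K)$ is pro-perfect.
\end{enumerate}
When they hold, $\D_\G=\Gen(U)$, $\pdim_{R/I}U\leq1$, and $U\oplus K$ is a $1$-tilting $R/I$-module.
\end{cor}

\begin{proof}
Let $b\in I$. Tensoring the embedding $R/\Ann(b)\to R$, $1\mapsto b$, with $U$ gives a map that is both injective and zero, so $\Ann(b)\in\G$. Thus $bD=b\Ann(b)D=0$ for every $D\in\D_\G$. It follows that $\D_\G$ is the class of $R/I$-modules divisible for $\{J/I\mid I\subseteq J\in\G\}$, the perfect topology of the flat injective epimorphism $R/I\to U$. A map from a module $M$ to a member of $\D_\G$ factors uniquely through $M/IM$, so $M$ has a $\D_\G$-envelope if and only if the $R/I$-module $M/IM$ has one. Now apply Theorem~\ref{T:main} to $R/I$.
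\end{proof}

\end{document}
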